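# The lifetime of metastable states in the Becker–Döring equations: a proof of classical nucleation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the total mass slightly exceeds its critical value, solutions of the Becker–Döring equations are expected to stay supersaturated for a very long time before they condense. Penrose proved a lower bound on this time in 1989, for specially constructed initial data. We determine the time itself, prefactor included, for all data dominated by a multiple of the critical equilibrium, and in particular for pure monomers. These solutions all reach the same metastable state and nucleate droplets at the Becker–Döring–Zeldovich rate. They lose their supersaturation along a universal curve, and this description is uniform in time on the whole half-line. We also find the number of droplets and their size distribution until the onset of coarsening. The proof combines an entropy estimate on the overshoots of the monomer concentration with a representation of clusters as birth-and-death processes.

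## 1 Introduction

A weakly supersaturated vapor or solid solution does not condense at once. Small clusters tend to evaporate, and only those which cross a free energy barrier become droplets. Classical nucleation theory predicts how long the supersaturated state lasts and how many droplets it produces. Its kinetic basis is the Becker–Döring (BD) system [2], in the mass-conserving form of [16]. The concentration $C_n$ of clusters of size $n$ satisfies

$$
\frac{dC_n}{dt}=j_{n-1}-j_n\quad(n\ge2),\qquad \frac{dC_1}{dt}=-j_1-\sum_{n\ge1}j_n,\qquad j_n=\beta_nC_1C_n-\alpha_{n+1}C_{n+1},\tag{BD}
$$

where $\beta_n$ and $\alpha_n$ are the absorption and emission coefficients. The mass $\rho=\sum_n nC_n$ is conserved.

Equilibria exist only up to a critical mass $\rho_s$, and any excess escapes to ever larger clusters [1]; see [7] for a review. The late stage of this escape is related to the Lifshitz–Slyozov–Wagner equation in [12, 13, 17], for data whose excess mass already lies in large clusters. For the earlier stage of nucleation and growth, Stoltz and Terrier [18] prove consistency estimates for a Fokker–Planck approximation, on finite times and with $C_1$ frozen.

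The closest rigorous work is that of Penrose [15]. For small $\delta=\rho-\rho_s>0$, he constructed particular solutions which remain almost stationary for an exponentially long time. Simulations [4] suggest that generic data behave in the same way, and this expectation is recorded in [14]. The results of [8, 10] concern a constant monomer concentration, so that the supersaturation never ends. To our knowledge, neither the approach to the metastable state nor its actual lifetime had been established for (BD).

There is, however, a formal theory. Marchenko [11] found the exponential order of the time scale. Farjoun and Neu [5, 6] described three successive eras, of nucleation, growth and coarsening. They use matched asymptotics on a reduced model which postulates the Zeldovich rate [20] and deterministic growth.

We derive this picture from (BD), up to the onset of coarsening. Suppose that $\beta_n\sim n^\gamma$ and let $J$ be the nucleation rate. We prove that the lifetime is equivalent to an explicit constant times a power of $\delta$ times $J^{-(1-\gamma)/(2-\gamma)}$. In particular, it is exponentially shorter than $1/J$.

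The main difficulty is that $J$ is exponentially small and extremely sensitive to $C_1$, whereas $C_1$ initially exceeds its saturation value by an amount of order one. We must show that this transient produces far fewer droplets than the metastable state does. No equilibrium of mass $\rho$ is available to linearize around. We prove instead that the time integral of the overshoot of $C_1$ is $O(\log(1/\delta))$, which is too small to lower the barrier.

Section 2 gives the assumptions and defines the metastable state. Section 3 derives the relevant scales heuristically, states the theorems and discusses the Fokker–Planck approximation. The proofs are in the appendices. Appendix A treats the small clusters, Appendix B follows individual droplets, and Appendix C closes the nonlinear coupling.

## 2 The Becker–Döring equations near the critical mass

### 2.1 Assumptions and well-posedness

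We choose units in which the saturation concentration is $1$, and set $\kappa_n=\alpha_{n+1}/\beta_n$.

**Assumption 1.** The coefficients are positive. There are $\gamma\in[0,1)$, $\mu\in(0,1)$ and $\omega>0$ such that, as $n\to\infty$,
$$
\beta_n\sim n^\gamma,\qquad \kappa_n\to1,\qquad \kappa_n-\kappa_{n+1}\sim\mu\omega\,n^{-1-\mu}.
$$

**Example 1.** This holds for $\beta_n=n^\gamma$ with either $\alpha_n=n^\gamma(1+\omega n^{-\mu})$, as in [12, 14], or $\alpha_n=n^\gamma\exp(\omega n^{-\mu})$, as in [18]. The usual physical values of $(\gamma,\mu)$ are $(\frac13,\frac13)$, $(\frac23,\frac13)$, $(0,\frac12)$ and $(\frac12,\frac12)$.

Let $Q_1=1$ and $Q_{n+1}=Q_n/\kappa_n$. Then $\kappa_n-1\sim\omega n^{-\mu}$ and $-\log Q_n\sim\omega n^{1-\mu}/(1-\mu)$. The sequence $Q$ is the critical equilibrium, and we set
$$
\rho_s=\sum_n nQ_n,\qquad \chi=\sum_n n^2Q_n .
$$
We consider any family of initial data, indexed by $\delta>0$, with the following property.

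**Assumption 2.** There is $K_0$, independent of $\delta$, such that $0\le C_n(0)\le K_0Q_n$ for all $n$. Moreover $\sum_n nC_n(0)=\rho=\rho_s+\delta$.

This includes pure monomers and all data with uniformly exponential tails. No closeness to equilibrium is required.

Write $\operatorname{ent}(x|y)=x\log(x/y)-x+y$. The entropy and its dissipation are
$$
H=\sum_n\operatorname{ent}(C_n|Q_n),\qquad \mathcal D=\sum_n j_n\log\frac{\beta_nC_1C_n}{\alpha_{n+1}C_{n+1}}\ge0 .
$$

**Theorem 1 (see [1]).** *Under Assumptions 1 and 2, (BD) has a unique global solution. It conserves mass, its components are positive for $t>0$, and $H(t)+\int_0^t\mathcal D=H(0)$.*

Each $C_n$ is continuously differentiable, since $\alpha_n,\beta_n=o(n)$.

Both assumptions are in force from now on. Limits refer to $\delta\to0$ unless stated otherwise, and inequalities are claimed for small $\delta$. The positive constants $K$ and $c$ may change from line to line and do not depend on $\delta$.

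### 2.2 The metastable state

Define
$$
p=\frac1{1-\gamma},\qquad g=\frac{\mu}{1-\mu},\qquad h=\frac\delta\chi,\qquad n_*=\big\lfloor(\omega/h)^{1/\mu}\big\rfloor,\qquad \Gamma=hn_* .
$$
Here $n_*$ is the critical size and $\Gamma\sim\omega n_*^{1-\mu}$ is the scale of the barrier. The metastable state is $(Q_nz_*^n)_{n\le n_*}$. Its monomer concentration $z_*>0$ and its nucleation rate $J$ are defined by
$$
\sum_{n\le n_*}nQ_nz_*^n=\rho,\qquad \frac1J=\sum_{n\ge1}\frac1{\beta_nQ_nz_*^{n+1}}.\tag{2.1}
$$
The following asymptotics are classical [15, 20]. A proof is included in Appendix A.1.

**Lemma 2.** *We have $z_*=1+h+o(h)$. The barrier $G=-\min_n\log(Q_nz_*^n)$ satisfies $G\sim g\Gamma$, and*
$$
J\sim n_*^\gamma\sqrt{\frac{\mu h}{2\pi n_*}}\;e^{-G}.
$$

We call *droplets* the clusters of size at least $\ell=\lceil An_*\rceil$, where $A=2^{1/(1-\mu)}>2$. The condensed mass and the number of droplets are
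$$
M(t)=\sum_{n>n_*}nC_n(t),\qquad \mathcal N(t)=\sum_{n\ge\ell}C_n(t).
$$
Finally, $\mathsf n_t$ denotes the size of a randomly chosen droplet. Its law is $(C_n(t)/\mathcal N(t))_{n\ge\ell}$.

## 3 Nucleation, growth and the onset of coarsening

### 3.1 Heuristic derivation of the scales

This subsection serves to define the scales and the limiting profiles. Its reasoning is formal and follows [5, 6], except that we keep the subcritical clusters in the mass balance.

*Nucleation.* A large cluster obeys $\dot n\simeq(C_1-1)n^\gamma$. While $C_1\simeq1+h$, its size at age $t$ is therefore $(ht/p)^p$. Condensing a mass $M$ lowers $C_1$ by $M/\chi$. This multiplies the nucleation rate by $e^{-\Phi}$, where
$$
\Phi=n_*M/\chi=\Gamma M/\delta .
$$
Hence $M(t)\simeq\int_0^tJe^{-\Phi(b)}(h(t-b)/p)^p\,db$. This suggests $\Phi(sT_1)\simeq\phi(s)$, with
$$
T_1=\Big(\frac{\chi p^p}{n_*h^pJ}\Big)^{1/(p+1)},\qquad \phi(s)=\int_0^s(s-v)^pe^{-\phi(v)}\,dv.\tag{3.1}
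$$
The Volterra equation has a unique continuous solution, by Picard iteration. Since $\phi(s)\ge c(s-1)_+^p$, the integral $I=\int_0^\infty e^{-\phi}$ is finite.

*Growth.* Nucleation leaves $N$ droplets. They share the excess mass and reach the size $L$ on the time scale $T_2$, where
$$
N=IJT_1,\qquad L=\frac\delta N,\qquad T_2=\frac{pL^{1/p}}h=\Big(\frac\Gamma I\Big)^{1/p}T_1.\tag{3.2}
$$
Writing their size as $L\,y(t/T_2)^p$ leads to
$$
y'=1-y^p,\qquad y(0)=0.\tag{3.3}
$$

*Coarsening.* Surface tension then amplifies differences in size at a rate $\lambda$. The relative width of the distribution starts at order $T_1/T_2$, so it reaches order one at the time $T_3$, where
$$
\lambda=\mu\omega L^{\gamma-1-\mu},\qquad T_3=\lambda^{-1}\log(T_2/T_1).\tag{3.4}
$$

By Lemma 2, these definitions give
$$
\log T_1\sim\log T_2\sim\frac{g\Gamma}{p+1},\qquad \log L\sim\frac{pg\Gamma}{p+1},\qquad \log T_3\sim\frac{1+p\mu}{1+p}\,g\Gamma.\tag{3.5}
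$$

### 3.2 Main results

**Theorem 3 (metastability and nucleation).**

(i) *For every $\eta\in(0,\frac12)$ there is $c>0$ such that*
$$
\sum_{n\le n_*}n\,|C_n(t)-Q_nz_*^n|+M(t)\le e^{-c\Gamma}\qquad\text{for }T_1^\eta\le t\le T_1^{1-\eta}.
$$

(ii) *Locally uniformly in $s>0$,*
$$
n_*\big(z_*-C_1(sT_1)\big)\to\phi(s),\qquad \frac{\mathcal N(sT_1)}{JT_1}\to\int_0^se^{-\phi}.
$$

**Theorem 4 (lifetime).** *For every $\eta>0$,*
$$
\sup_{t\ge0}\Big|\frac{M(t)}\delta-y\Big(\frac t{T_2}\Big)^p\Big|\to0,\qquad
\sup_{t\ge T_1^\eta}\Big|\frac{C_1(t)-1}h-1+y\Big(\frac t{T_2}\Big)^p\Big|\to0 .
$$
*For each $s>0$, moreover, $\mathcal N(sT_2)\sim N$ and $\mathsf n_{sT_2}/L\to y(s)^p$ in probability.*

Thus, for all admissible data, the time needed to condense a fraction $x\in(0,1)$ of the excess mass is equivalent to
$$
\Big(\frac\Gamma I\Big)^{1/p}\Big(\frac{\chi p^p}{n_*h^pJ}\Big)^{1/(p+1)}\int_0^{x^{1/p}}\frac{dv}{1-v^p}.
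$$

**Theorem 5 (size distribution until the onset of coarsening).** *Fix $\theta\in(0,1)$ and times $t_\delta\le\theta T_3$ with $t_\delta/T_2\to\infty$. Then $\mathcal N(t_\delta)\sim N$ and $\mathsf n_{t_\delta}/L\to1$ in probability. In addition:*

(i) *If $\lambda t_\delta\to s\in[0,\infty)$, there is a deterministic $\bar n\sim L$ such that*
$$
\frac{T_2}{pT_1}\,\frac{\bar n-\mathsf n_{t_\delta}}L\to e^sB\quad\text{in law},
$$
*where $B$ has density $e^{-\phi}/I$ on $(0,\infty)$.*

(ii) *If $t_\delta=\theta T_3$, two independent copies of $\mathsf n_{t_\delta}$ satisfy*
$$
\frac{\log(|\mathsf n_{t_\delta}-\mathsf n'_{t_\delta}|/L)}{\log(T_2/T_1)}\to\theta-1\quad\text{in probability}.
$$

We do not describe the size distribution after $T_3$, although Theorem 4 remains valid there.

**Example 2.** For $\gamma=\mu=\frac13$, we find $G\sim\omega^3\chi^2/(2\delta^2)$ and $T_2\sim\text{const}\cdot\delta^{-17/15}e^{2G/5}$. The factor $2/5$ is the one predicted in [5, 11]. For $\gamma=0$, the profiles are explicit: $e^{-\phi(s)}=\cosh^{-2}(s/\sqrt2)$, $I=\sqrt2$ and $y(s)=1-e^{-s}$.

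### 3.3 Relation with the Fokker–Planck approximation

Theorem 4 expresses the lifetime through the stationary flux $J$. It is therefore natural to compare $J$ with the flux of the equation studied in [18]. That such fluxes depend on the continuum approximation is known in the physics literature [19].

**Remark 6.** Take $\beta(x)=x^\gamma$ and $\alpha(x)=x^\gamma e^{\omega x^{-\mu}}$, and set $F=\beta z_*-\alpha$ and $D=\beta z_*+\alpha$. Consider
$$
\partial_t\mathscr C=-\partial_x(F\mathscr C)+\tfrac12\partial_x^2(D\mathscr C)
$$
above a fixed integer $x_0$, with $\mathscr C(x_0)=Q_{x_0}z_*^{x_0}$. Let $J^{\rm FP}$ be the flux of its bounded stationary solution, and let $a(x)=\omega x^{-\mu}-\log z_*$. Since $2F/D=-2\tanh(a/2)$, direct integration gives
$$
\frac1{J^{\rm FP}}\asymp\int_{x_0}^\infty e^{\int_{x_0}^x2\tanh(a/2)}\,dx,\qquad\text{whereas}\qquad \frac1J\asymp\int_{x_0}^\infty e^{\int_{x_0}^xa}\,dx .
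$$
Both exponents are concave and peak at the zero $x_c\sim n_*$ of $a$, with the same curvature. By Laplace's method,
$$
J^{\rm FP}/J\asymp\exp\int_{x_0}^{x_c}\big(a-2\tanh(a/2)\big)\,dx .
$$
The integrand is $a^3/12+O(a^5)$. The ratio is thus bounded if and only if $\mu>\frac13$. For three-dimensional clusters, $\mu=\frac13$ and $J^{\rm FP}/J\asymp\delta^{-\omega^3/4}$ for every fixed $x_0$. Inserting $J^{\rm FP}$ in (3.1)–(3.2) then underestimates the lifetime by an unbounded factor.

## A Relaxation of the small clusters

### A.1 Elementary estimates and proof of Lemma 2

Set $\|x\|=\sum_n n|x_n|$ and
$$
m_n(z)=Q_nz^n,\qquad \psi_n(z)=\sum_{k<n}\frac1{\beta_kz\,m_k(z)},\qquad \varrho(z)=\sum_{n\le n_*}nm_n(z).
$$
Detailed balance reads $\beta_nzm_n=\alpha_{n+1}m_{n+1}$. We often use that powers of $n_*$ and $\delta$ are $e^{o(\Gamma)}$, and that $\Gamma=o(n_*)$.

The asymptotics of $Q_n$ give, uniformly for bounded $\theta$ and $n/n_*$,
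$$
-\log m_n(1+\theta h)=\Gamma\big[W_\theta(n/n_*)+o(1)\big],\qquad W_\theta(x)=\frac{x^{1-\mu}}{1-\mu}-\theta x.\tag{A.1}
$$
Since also $Q$ is eventually decreasing and $\inf_n\beta_n>0$,
$$
\psi_n(z)\le Kn/Q_n\quad(z\ge1),\qquad \sum_{n\ge n_*}nQ_n=e^{-(g+1+o(1))\Gamma}.\tag{A.2}
$$
We will need the elementary bounds
$$
(\sqrt x-\sqrt y)^2\le\operatorname{ent}(x|y)\le|x-y|\big(1+\log_+(x/y)\big).\tag{A.3}
$$
They imply $H\le K\|C-Q\|$. In particular $\int_0^\infty\mathcal D\le H(0)\le K$.

*Proof of Lemma 2.* Let $\mathcal I=[1-3h,1+(1+\mu)h]$. For $n\le n_*$ we have $hn\le\omega n^{1-\mu}$. Since $1+\mu<1/(1-\mu)$, it follows that $m_n(z)\le Ke^{-cn^{1-\mu}}$ on $\mathcal I$. By dominated convergence,
$$
\varrho'=\chi+o(1)\quad\text{uniformly on }\mathcal I.\tag{A.4}
$$
As $\varrho(1)=\rho_s-o(\delta)$, we obtain $z_*=1+h+o(h)$.

The function $W_1$ has a unique maximum, $W_1(1)=g$. For $k\ge2n_*$ we have $m_{k+1}(z_*)/m_k(z_*)\ge1+ch$. Hence (A.1) gives $G\sim g\Gamma$, and
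$$
k/n_*\to1\ \text{ in probability under the law }\ \pi_k=\frac{J}{\beta_kz_*m_k(z_*)}.\tag{A.5}
$$
For $k\sim n_*$, the second difference of $-\log m_k$ is $\log(\kappa_k/\kappa_{k-1})\sim-\mu h/n_*$. Laplace's method yields the formula for $J$. ∎

### A.2 Overshoots of the monomer concentration

Hardy-type estimates of the dissipation are standard for (BD) [3, 9, 12]. We use a one-sided version, in which $z$ need not equal $C_1$.

**Lemma 7.** *Let $z>0$, $m_n=m_n(z)$ and $\psi_n=\psi_n(z)$. Then*
$$
(m_n-C_n)_+\le m_n\sqrt{\psi_n\mathcal D}\quad\text{if }C_1\ge z,\qquad
(C_n-m_n)_+\le\sqrt{C_nm_n\psi_n\mathcal D}\quad\text{if }C_1\le z .
$$

*Proof.* Put $f_n=\sqrt{C_n/m_n}$. The inequality $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$ gives
$$
\mathcal D\ge4\sum_k\beta_kzm_k(f_1f_k-f_{k+1})^2 .
$$
By Cauchy–Schwarz, $\sum_{k<n}|f_1f_k-f_{k+1}|\le\frac12\sqrt{\psi_n\mathcal D}$.

If $f_1\ge1$, then $1-f_n\le f_1-f_n\le\sum_{k<n}(f_1f_k-f_{k+1})$. If $f_1\le1$, then $f_n-1\le\sum_{k<n}(f_{k+1}-f_1f_k)$. We conclude with $(1-f^2)_+\le2(1-f)_+$ and $(f^2-1)_+\le2f(f-1)_+$. ∎

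**Proposition 8.** *Fix $\theta\in(1,2)$ and let $z=1+\theta h$. Then*
$$
\int_0^\infty(C_1(t)-z)_+\,dt\le K\log(1/\delta).
$$

*Proof.* Let $\bar m_n=m_n(z)\mathbf 1_{n\le1/h}$. Since $z^n\le e^2$ for $n\le1/h$, dominated convergence gives
$$
\|\bar m\|=\rho+(\theta-1+o(1))\delta,\qquad \|\bar m-Q\|\le K\delta .
$$
Consider a time at which $C_1\ge z$. Conservation of mass, Lemma 7 and (A.2) yield
$$
\|C-\bar m\|+(\theta-1+o(1))\delta=2\sum_nn(\bar m_n-C_n)_+\le K\sqrt{\mathcal D}\sum_nn^{3/2}\sqrt{Q_n}.
$$
The last series converges, so $\|C-Q\|+\delta\le K\sqrt{\mathcal D}$. Both $C_1-z$ and $H+\delta$ are then at most $K\sqrt{\mathcal D}$. Consequently, for almost every $t$,
$$
(C_1-z)_+\le\frac{K\mathcal D}{H+\delta}=-K\frac d{dt}\log(H+\delta).
$$
It remains to integrate and use $0\le H\le K$. ∎

### A.3 Clusters as birth-and-death processes

Once $C_1(\cdot)$ is given, the equations for $n\ge2$ are Kolmogorov equations with a source, as observed for instance in [18]. Let $X$ be the chain on $\{1,2,\dots\}$ which is absorbed at $1$ and has generator
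$$
\mathcal L_tf(n)=\beta_nC_1(t)\,[f(n+1)-f(n)]+\alpha_n\,[f(n-1)-f(n)],\qquad n\ge2 .
$$
It does not explode, because $\beta_nC_1\le Kn$. Let $\mathbb P_{s,n}$ be its law when it is born at time $b=s$ with size $n$. Define the measure on trajectories
$$
\mathbb M=\sum_{n\ge2}C_n(0)\,\mathbb P_{0,n}+\int_0^\infty\beta_1C_1(s)^2\,\mathbb P_{s,2}\,ds .
$$
With the convention $X_t=1$ for $t<b$, we have
$$
C_n(t)=\mathbb M(X_t=n),\qquad n\ge2.\tag{A.6}
$$
Indeed, both sides solve the same linear system and have locally bounded first moments. Their difference $d$ satisfies $\sum_{2\le n\le k}|d_n(t)|\le\int_0^t\alpha_{k+1}|d_{k+1}|$, and this bound vanishes as $k\to\infty$.

**Lemma 9.** *Let $\tau_*=\inf\{t:X_t\ge n_*\}$. Uniformly in $t\ge0$,*
$$
\mathbb M(b\le t,\ \tau_*<\infty)\le(1+t)\,e^{-g\Gamma+o(\Gamma)} .
$$

*Proof.* Take $z=1+\theta h$ as in Proposition 8. Detailed balance gives
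$$
\mathcal L_t\psi(n)=\frac{C_1(t)-z}{z\,m_n}.
$$
If $\max(1,n-n^\mu)\le k<n$, then $m_k\le m_n\prod_{i=k}^{n-1}\kappa_i\le Km_n$. Summing over these $k$ shows that $\psi_n\ge cn^{\mu-\gamma}/m_n$ for $n\ge2$. Therefore, for $n<n_*$,
$$
\mathcal L_t\psi\le Kn_*^{(\gamma-\mu)_+}(C_1(t)-z)_+\,\psi .
$$
By Proposition 8, the coefficient of $\psi$ has time integral $o(\Gamma)$, since $(\gamma-\mu)_+<1-\mu$. Optional stopping for the associated supermartingale gives
$$
\mathbb P_{s,n}(\tau_*<\infty)\le e^{o(\Gamma)}\psi_n/\psi_{n_*},\qquad n\le n_* .
$$
By (A.1), $\psi_{n_*}\ge e^{(g+1-\theta+o(1))\Gamma}$. By (A.2), $\psi_2\le K$ and $\sum_{n\le n_*}C_n(0)\psi_n\le Kn_*^2$, while the initial clusters larger than $n_*$ contribute at most $e^{-g\Gamma}$. We conclude by letting $\theta\downarrow1$. ∎

### A.4 Local equilibrium

Fix $g'$ with $\frac{1+p\mu}{1+p}g<g'<g$, and let $\bar T=e^{g'\Gamma}$. By (3.5), $\Gamma T_2\ll T_3\ll\bar T$. For a fixed $\eta\in(0,\frac12)$, set
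$$
t_0=T_1^\eta,\qquad \hat T=\min\big(\bar T,\ \inf\{t:M(t)\ge2\delta\}\big),\qquad u=C_1-1 .
$$
The theorems become stronger as $\eta$ decreases, so we may take $\eta$ small.

Define $\zeta(t)\le z_*$ by $\varrho(\zeta)=\rho-M$. Then $m(\zeta)$ and $C$ have the same mass on $\{n\le n_*\}$. Let
$$
E=\sum_{n\le n_*}\operatorname{ent}(C_n|m_n(\zeta)).
$$
Whenever $M\le3\delta$, (A.4) shows that $\zeta\in\mathcal I$ and
$$
n_*(z_*-\zeta)=(1+o(1))\,\Phi.\tag{A.7}
$$

**Proposition 10.** *If $\eta$ is small enough, then $\hat T>t_0$ and, uniformly on $[t_0,\hat T+n_*^3]$,*
$$
E+|\dot\zeta|+\sum_{n\le n_*}n|C_n-m_n(\zeta)|\le e^{-c\Gamma}.
$$
*In particular, on this interval,*
$$
u/h=1-M/\delta+o(1).\tag{A.8}
$$

*Proof.* **Step 1: Exchanges with large clusters are slow.** Lemma 9 and Hölder's inequality give, for fixed $a\in[0,1)$ and all $t\le2\bar T$,
$$
\sum_{n\ge n_*}n^aC_n\le\rho^a\Big(\sum_{n\ge n_*}C_n\Big)^{1-a}\le e^{-c\Gamma}.\tag{A.9}
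$$
Since $\dot M=n_*j_{n_*}+\sum_{n\ge n_*}j_n$ and $\varrho'\ge1$, we get $|\dot\zeta|\le|\dot M|\le e^{-c_1\Gamma}$, with $c_1>0$ independent of $\eta$. Hence $M\le3\delta$ on $[0,\hat T+n_*^3]$.

On this interval, put $l_n=\log(C_n/m_n(\zeta))$. The partial derivative of $E$ in $\zeta$ vanishes, by the definition of $\zeta$. Summation by parts gives
$$
\dot E=\sum_{n<n_*}j_n(l_{n+1}-l_n-l_1)-j_{n_*}l_{n_*}-l_1\sum_{n\ge n_*}j_n .
$$
The first sum is nonpositive. For the other terms we use $-C_nl_n\le m_n(\zeta)$ and $l_n\le Kn$. After decreasing $c_1$ if necessary,
$$
\dot E\le Kn_*\Big(m_{n_*}(z_*)+\sum_{n\ge n_*}n^\gamma C_n\Big)\le e^{-c_1\Gamma}.
$$
Choose $\eta$ so that $t_0\le e^{c_1\Gamma/2}$. Then $M\le e^{-c\Gamma}$ on $[0,t_0]$, and so $\hat T>t_0$.

**Step 2: Times of small dissipation.** Let $t\in[t_0,\hat T+n_*^3]$. There is $s\in(t-t_0,t)$ with $\mathcal D(s)\le K/t_0$. The function $W_\theta$ increases on $[0,1]$ when $\theta\le1$. Hence, by (A.1),
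$$
m_n(\zeta)\psi_n(\zeta)\le e^{o(\Gamma)},\qquad n\le n_* .
$$
The positive and negative parts of $(C_n-m_n(\zeta))_{n\le n_*}$ have the same mass. Lemma 7 bounds one of them, whatever the sign of $C_1-\zeta$. With (A.3), we obtain at time $s$
$$
E(s)\le K\sum_{n\le n_*}n|C_n-m_n(\zeta)|\le e^{o(\Gamma)}t_0^{-1/2}.
$$

**Step 3: Conclusion.** By Step 1, $E(t)\le E(s)+t_0e^{-c_1\Gamma}\le e^{-c\Gamma}$. By (A.3) and Cauchy–Schwarz, $\sum_{n\le n_*}n|C_n-m_n(\zeta)|\le Kn_*\sqrt E$. Finally, (A.8) follows from (A.7) and Lemma 2. ∎

## B Nucleation and growth of individual droplets

### B.1 The instantaneous nucleation rate

Let $\tau=\inf\{t:X_t\ge\ell\}$. Future droplets are born at the rate $q$, and those which reach $\ell$ quickly at the rate $\tilde q$, where
$$
q(s)=\beta_1C_1(s)^2\,\mathbb P_{s,2}(\tau<\infty),\qquad \tilde q(s)=\beta_1C_1(s)^2\,\mathbb P_{s,2}(\tau\le s+n_*^3).
$$

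**Proposition 11.** *The following hold uniformly for $s\in[t_0,\hat T]$.*

(a) *$q(s)\le2Je^{-\Phi(s)/2}$ and $q(s)-\tilde q(s)=o(J)$.*

(b) *$q(s)=(1+o(1))Je^{-\Phi(s)}$ when $\Phi(s)$ is bounded by a fixed constant.*

(c) *$q(s)\le e^{-2g\Gamma}$ when $u(s)\le h/A$.*

*Proof.* **Step 1: Constant monomer concentration.** Replace $C_1$ by a constant $z\in\mathcal I$, and stop the chain at $1$ and $\ell$. The function $\psi(z)$ is harmonic. Starting from $2$, the chain therefore reaches $\ell$ with probability $\psi_2/\psi_\ell=1/(\beta_1z^2\psi_\ell)$.

From a state $1<n<\ell$, the rate of leaving without ever returning is
$$
\frac1{m_n}\Big(\frac1{\psi_n}+\frac1{\psi_\ell-\psi_n}\Big).
$$
The mean time spent at $n$ is thus at most $m_n\min(\psi_n,\psi_\ell-\psi_n)$.

The ratio $m_{k+1}/m_k=z/\kappa_k$ increases beyond a fixed index. So either $m_n\le Km_k$ for all $k\le n$, or $m_n\le m_k$ for all $k\ge n$. In both cases the mean time at $n$ is at most $K\ell$. The mean exit time is then at most $K\ell^2$, from any starting point. By Markov's inequality and the Markov property, the exit time exceeds $n_*^3$ with probability at most $e^{-cn_*}$.

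**Step 2: Comparison.** By Proposition 10, $C_1$ stays between the two constants $z_\pm=\zeta(s)\pm e^{-c\Gamma}$ during $[s,s+n_*^3]$. Birth-and-death chains with ordered birth rates and equal death rates can be coupled so as to remain ordered. If the lower chain reaches $\ell$ during this interval, so does $X$. If $X$ ever reaches $\ell$, the upper chain is not absorbed at $1$ during this interval.

Since $\psi_\ell(z_\pm)\sim\psi_\ell(\zeta(s))$, Step 1 shows that $q(s)$ and $\tilde q(s)$ are both of the form
$$
\frac{1+o(1)}{\psi_\ell(\zeta(s))}+O(e^{-cn_*}).
$$
The last term is negligible in (a)–(c), because $\Phi\le2\Gamma=o(n_*)$.

**Step 3: Dependence on $\zeta$.** We have
$$
J\psi_\ell(\zeta)=\sum_{k<\ell}\pi_k\,(z_*/\zeta)^{k+1},\qquad n_*\log(z_*/\zeta)=(1+o(1))\Phi .
$$
By (A.5), the sum is at least $(1-o(1))e^{\Phi/2}$, and it is equivalent to $e^\Phi$ for bounded $\Phi$. This proves (a) and (b). For (c), keep only the last term of $\psi_\ell(\zeta)$ and apply (A.1), noting that $W_{1/A}(A)=2g+1$. ∎

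We now restrict $\mathbb M$ to the trajectories which become droplets, and normalize:
$$
\nu=\frac1{JT_1}\,\mathbb M(\,\cdot\,\cap\{\tau<\infty\}).
$$
We write $\nu[f;\mathcal E]$ for the integral of $f$ over $\mathcal E$. Under $\nu$, the variable $b/T_1$ has density $q(vT_1)/J$ on $\{v>0\}$. By Lemma 9, the initial transient is negligible:
$$
\nu(b\le t_0)\le T_1^{\eta-1+o(1)}\le e^{-c\Gamma}.\tag{B.1}
$$

### B.2 An upper bound on growth

We change the size variable so that the effect of $C_1$ is the same for all clusters. Let
$$
r(n)=\sum_{k<n}\frac1{\beta_k},\qquad R_t=r(X_t),\qquad U(t)=\int_0^tu_+ .
$$
As $n\to\infty$, $r(n)\sim pn^{1/p}$. By (A.9), the sizes between $n_*$ and $\ell$ carry a mass $O(e^{-c\Gamma})$. Hence (A.6) and the definition of $T_1$ give, for $t\le\bar T$,
$$
\Phi(t)=(1+o(1))\,\nu\Big[\Big(\frac{R_t}{hT_1}\Big)^p;X_t\ge\ell\Big]+O(e^{-c\Gamma}),\qquad \frac{\mathcal N(t)}{JT_1}=\nu(X_t\ge\ell).\tag{B.2}
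$$

Let $\sigma$ be the piecewise linear function with $\sigma(r(n))=\kappa_{n-1}-1$ for $n\ge2$. By Assumption 1, as $R\to\infty$,
$$
\sigma(R)\sim\omega(R/p)^{-p\mu},\qquad -\sigma'(R)\sim\mu\omega(R/p)^{-1-p\mu}.\tag{B.3}
$$
Since $\mathcal L_tr(n)=C_1(t)-\kappa_{n-1}$, we have, from time $\tau$ until absorption,
$$
dR_t=\big(u(t)-\sigma(R_t)\big)dt+dZ_t.\tag{B.4}
$$
Here $Z$ is a martingale which vanishes up to time $\tau$ and is constant after absorption. Its jumps are bounded by $K$, and $d\langle Z\rangle_t\le KX_t^{-\gamma}dt$.

We use the Burkholder–Rosenthal inequality in the following form. If a martingale starts from $0$, has jumps bounded by $K$ and has predictable bracket at most $v$, then its supremum has $L^p$ norm $O(1+\sqrt v)$.

**Lemma 12.** *Let $\xi=R_\tau+2\sup_{t\le\Gamma T_2}|Z_t|$. Then*
$$
R_t\le U(t)-U(b)+\xi\qquad\text{for }b\le t\le\Gamma T_2,\tag{B.5}
$$
$$
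\nu\big[(\xi/hT_1)^p;b\le t\big]\le e^{-c\Gamma}\big(1+\nu(b\le t)\big)\qquad\text{for }t\ge0.\tag{B.6}
$$
*For every fixed $S>0$, moreover, $\hat T>ST_1$, $u\sim h$ uniformly on $[t_0,ST_1]$, and*
$$
\Phi(t)\le K(t/T_1)^{p+1}+e^{-c\Gamma},\qquad U(t)=ht+o(hT_1)\qquad\text{for }t\le ST_1.\tag{B.7}
$$

*Proof.* Inequality (B.5) is clear if $X_t<\ell$. Otherwise, integrate (B.4) from the last entrance into $[\ell,\infty)$ before $t$. At that time $R\le R_\tau$, and afterwards $\sigma(R)\ge0$.

Conditionally on the trajectory up to $\tau$, the supremum in $\xi$ has $L^p$ norm at most $K\sqrt{\Gamma T_2}=T_1^{1/2+o(1)}$. Also $R_\tau=r(\ell)$, except for initial clusters larger than $\ell$. By (A.2), these contribute at most $1$ to the $\nu$-integral of $R_\tau^p$. This proves (B.6).

Now let $t\le\min(ST_1,\hat T)$. By (A.8), $U(t)\le\rho t_0+2ht$. By (B.1) and Proposition 11(a), $\nu(b\le t)\le2t/T_1+e^{-c\Gamma}$. Inserting (B.5) and (B.6) in (B.2) gives the bound on $\Phi$. Thus $M=O(\delta/\Gamma)$, so that $\hat T>ST_1$. The claims on $u$ and $U$ follow from (A.8). ∎

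### B.3 Typical droplets grow deterministically

**Lemma 13.** *Fix $S\ge1$. Let $t^*\le\Gamma T_2$ be such that $u\ge0$ on $[t_0,t^*]$. Outside a set of $\nu$-measure $o(1)$, the trajectories with $b\le ST_1$ satisfy*
$$
\sup_{b\le t\le t^*}|R_t-U(t)+hb|=o(hT_1).
$$

*Proof.* By Lemma 12, we may assume $t^*\ge(S+2)T_1$. By (B.1) and Proposition 11(a), we may also assume $b\ge t_0$ and $\tau\le b+n_*^3$. By (B.6), we may assume $\sup_{t\le t^*}|Z_t|=o(hT_1)$.

**Step 1: The droplet does not evaporate.** Condition on the trajectory up to $\tau$. Stop it at time $\tau+T_1$, or earlier if it returns to the size $2n_*$. Before it is stopped, $u\sim h$ and $\sigma(R)\le(2^{-\mu}+o(1))h$. Hence, for some $c_0>0$,
$$
u-\sigma(R)\ge2c_0h,\qquad r(\ell)-r(2n_*)\ge2c_0n_*^{1-\gamma},\qquad d\langle Z\rangle\le Kn_*^{-\gamma}dt .
$$
Apply Doob's inequality to the stopped martingale at the times $\tau+2^in_*^{1-\gamma}/h$, and sum over $i\ge0$. This gives
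$$
\mathbb P\Big(\exists t\ge\tau:\ |Z_t|\ge c_0\big(n_*^{1-\gamma}+h(t-\tau)\big)\Big)\le\frac{Kn_*^{-\gamma}}{hn_*^{1-\gamma}}=\frac K\Gamma .
$$
Since $\nu(b\le ST_1)$ is bounded, we may discard this event. Then $X$ does not return to $2n_*$, and $R_t\ge c_0h(t-\tau)$, throughout $[\tau,\tau+T_1]$.

**Step 2: Surface tension is negligible.** By Step 1 and (B.3),
$$
0\le\int_\tau^{\tau+T_1}\sigma(R_t)\,dt\le\int_0^{T_1}\min\big(h,K(hv)^{-p\mu}\big)\,dv=o(hT_1).
$$
Since $U(\tau)=hb+o(hT_1)$, the claim holds up to time $\tau+T_1$. At that time $R\sim hT_1$.

Afterwards, $0\le\sigma(R)\le e^{-c\Gamma}$ as long as $R\ge hT_1/2$. This term contributes at most $\Gamma T_2e^{-c\Gamma}=o(hT_1)$ to (B.4). Since $u\ge0$, the level $hT_1/2$ is not reached before $t^*$, and the claim follows. ∎

## C Proofs of the results of Section 3

### C.1 Proof of Theorem 3

For $t\le T_1^{1-\eta}$, (B.7) gives $M\le e^{-c\Gamma}$. Since $\sum_{n\le n_*}n|m_n(\zeta)-m_n(z_*)|=M$, part (i) follows from Proposition 10.

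For (ii), fix $S$. We estimate (B.2) from above by (B.5), (B.6) and Minkowski's inequality, and from below by Lemma 13. Uniformly for $s\le S$, this gives
$$
\Phi(sT_1)=\nu\big[(s-b/T_1)^p;b\le sT_1\big]+o(1).
$$
The function $\Phi$ is bounded on $[0,ST_1]$ by (B.7). Proposition 11(b) and (B.1) therefore yield
$$
\Phi(sT_1)=\int_0^s(s-v)^pe^{-\Phi(vT_1)}\,dv+o(1).
$$
By Gronwall's inequality, $\Phi(sT_1)\to\phi(s)$ uniformly on $[0,S]$. The limit for $C_1$ follows from (A.7) and Proposition 10. We also obtain
$$
\nu(b\le sT_1)\to\int_0^se^{-\phi}.\tag{C.1}
$$
For any $\varepsilon>0$, Lemma 13 places $\nu(X_{sT_1}\ge\ell)$ between $\nu(b\le(s-\varepsilon)T_1)-o(1)$ and $\nu(b\le sT_1)$. This gives the limit for $\mathcal N$. ∎

### C.2 Proof of Theorem 4

Fix $S'>0$ and let
$$
t^*=\min\big(S'T_2,\ \inf\{t\ge t_0:u(t)\le0\}\big).
$$
Lemma 12 gives $t^*/T_1\to\infty$, and (A.8) gives $t^*<\hat T$.

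**Step 1: Nucleation stops.** Put $V=U/(hT_1)$ and fix $S\ge4$. On $[ST_1,t^*]$ we have $V\ge S-1$. Applying Lemma 13 to the trajectories with $b\le T_1$, we deduce from (B.2) and (C.1) that $\Phi\ge cV^p$ on this interval.

Where $u\ge h/2$, we have $dt/T_1\le2\,dV$. Where $u<h/2$, (A.8) gives $\Phi\ge\Gamma/3$. Proposition 11(a) then yields
$$
\nu(ST_1<b\le t^*)\le4\int_{S-1}^\infty e^{-cv^p}dv+2S'\,\frac{T_2}{T_1}\,e^{-\Gamma/6},
$$
with $c$ independent of $S$. Let $\delta\to0$ and then $S\to\infty$. Together with (C.1), this proves
$$
\nu(b\le t^*)\to I.\tag{C.2}
$$

**Step 2: The growth equation.** We estimate (B.2) once more by Lemmas 12 and 13. Using (C.1), (C.2) and $(T_2/T_1)^p=\Gamma/I$, we find
$$
\frac{M(t)}\delta=\Big(\frac{U(t)}{hT_2}\Big)^p+o(1)\qquad\text{uniformly on }[0,t^*].
$$
Let $y_\delta(s)=U(sT_2)/(hT_2)$. By (A.8), $y_\delta'=1-y_\delta^p+o(1)$ on $[t_0/T_2,t^*/T_2]$, and $y_\delta(t_0/T_2)=o(1)$. Gronwall's inequality gives $y_\delta-y\to0$ uniformly.

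Since $y(S')<1$, we have $u(t^*)>0$, so that $t^*=S'T_2$. This proves both uniform limits up to time $S'T_2$. The statements on $\mathcal N$ and $\mathsf n$ follow from (C.1), (C.2) and Lemma 13.

By a diagonal argument, the uniform limits hold up to a time $t_2\le\Gamma T_2$, where $t_2/T_2\to\infty$ as slowly as we wish. We may also require
$$
t_2<\hat T,\quad u>0\text{ on }[t_0,t_2],\quad \nu(b\le t_2)\to I,\quad U(t_2)\sim hT_2,\quad u(t_2)=o(h).\tag{C.3}
$$

**Step 3: All later times.** At time $t_2$ we have $\zeta-1=o(h)$. By the definition of $\zeta$, Proposition 10 and (A.4),
$$
\sum_{n\le n_*}\operatorname{ent}(C_n|Q_n)=E+\int_1^\zeta\varrho'(z)\log z\,dz=o(\delta^2).
$$
The rest of $H(t_2)$ is at most $\sum_{n>n_*}(Q_n+Kn^{1-\mu}C_n)\le e^{-c\Gamma}$, by (A.9). As $H$ decreases, $H=o(\delta^2)$ uniformly on $[t_2,\infty)$.

For these times, (A.3) and Cauchy–Schwarz give
$$
\sum_{n\le1/h}n|C_n-Q_n|\le2\sqrt{\chi H}+H/h=o(\delta).
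$$
For $n>1/h$, either $C_n\le\sqrt{Q_n}$ or $\operatorname{ent}(C_n|Q_n)\ge cn^{1-\mu}C_n$. Hence
$$
\sum_{1/h<n\le n_*}nC_n\le o(\delta)+Kn_*^\mu H=o(\delta).
$$
Therefore $u=o(h)$ and $M=\delta+o(\delta)$, uniformly for $t\ge t_2$. Since $y(s)\to1$ as $s\to\infty$, the proof is complete. ∎

### C.3 Proof of Theorem 5

Choose $t_2\le t_\delta$ satisfying (C.3), and note that $\lambda t_2\to0$ by (3.5). Let $R_L=hT_2=pL^{1/p}$. We compare the droplets with the solution of
$$
\frac{d\bar R}{dt}=u(t)-\sigma(\bar R),\qquad \bar R(t_2)=U(t_2),
$$
and write $Y=R-\bar R$.

Fix a small $\varepsilon>0$. By (B.3), there is $K_1$ independent of $\varepsilon$ such that
$$
|{-\sigma'(R)}/\lambda-1|\le K_1\varepsilon\qquad\text{for }|R/R_L-1|\le2\varepsilon,
$$
$$
0\le-\sigma'(R)\le\lambda_+:=(1+K_1\varepsilon)\lambda\qquad\text{for }R\ge(1-2\varepsilon)R_L .
$$
We require $\theta(1+K_1\varepsilon)<1$, so that
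$$
hT_1\,e^{\lambda_+\theta T_3}=o(R_L).\tag{C.4}
$$

Let $t^*$ be the first time after $t_2$ at which $|\bar R/R_L-1|=\varepsilon$, or $|u|=h/A$, or $t=\theta T_3$. By (A.8), $t^*<\hat T$. Proposition 11(c) shows that new droplets are negligible:
$$
\nu(t_2<b\le t^*)\le\frac{\bar Te^{-2g\Gamma}}{JT_1}\to0 .
$$
Thus $\nu(b\le t^*)\to I$.

**Step 1: The noise is negligible.** Set
$$
\tilde Z_t=\int_{t_2}^t\mathbf 1_{\{R_{v-}\ge R_L/2\}}\,dZ_v,\qquad \xi'=\sup_{t_2\le t\le t^*}|\tilde Z_t| .
$$
The bracket of $\tilde Z$ is at most $KT_3L^{-\gamma}=R_L^2L^{\mu-1+o(1)}$. Since $\mu<1$ and $T_2/T_1=e^{o(\Gamma)}$, the Burkholder–Rosenthal inequality gives
$$
\nu\big[(\xi'/hT_1)^p;b\le t^*\big]\le e^{-c\Gamma}.\tag{C.5}
$$

**Step 2: An upper bound for all droplets.** By (B.5), $Y_{t_2}\le\xi$. While $Y>0$, equation (B.4) gives $dY\le\lambda_+Y\,dt+d\tilde Z$. We apply Gronwall's inequality from the beginning of the current positive excursion of $Y$ in $[t_2,t^*]$. As the jumps are bounded,
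$$
(Y_t)_+\le e^{\lambda_+t}(\xi+K+2\xi').
$$
By (B.6), (C.4) and (C.5), it follows that $\nu[(Y_t)_+^p;b\le t^*]=o(R_L^p)$, uniformly on $[t_2,t^*]$.

**Step 3: Typical droplets.** Fix $S\ge1$. By Lemma 13 and (C.5), outside a set of $\nu$-measure $o(1)$, the trajectories with $b\le ST_1$ satisfy
$$
Y_{t_2}=-hb+o(hT_1),\qquad \xi'=o(hT_1).
$$
While $|Y|\le\varepsilon R_L$, we have $dY=\Lambda Y\,dt+d\tilde Z$. Here $\Lambda$ is a difference quotient of $-\sigma$, so $|\Lambda/\lambda-1|\le K_1\varepsilon$. Variation of constants for $Y-\tilde Z$ gives $|Y_t-e^{\int\Lambda}Y_{t_2}|\le e^{\int\Lambda}\xi'$. Therefore
$$
Y_t=-\exp\Big(\int_{t_2}^t\Lambda\Big)\big(hb+o(hT_1)\big).\tag{C.6}
$$
This is $o(R_L)$ by (C.4). Hence $|Y|$ never reaches $\varepsilon R_L$, and (C.6) holds on all of $[t_2,t^*]$.

**Step 4: Removing the stopping time.** Insert Steps 2 and 3 in (B.2) and let $S\to\infty$. This gives $M/\delta=(\bar R/R_L)^p+o(1)$ on $[t_2,t^*]$. Since $\sigma(\bar R)=o(h)$, (A.8) yields
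$$
\frac uh=1-\Big(\frac{\bar R}{R_L}\Big)^p+o(1),\qquad \frac1h\frac{d\bar R}{dt}=1-\Big(\frac{\bar R}{R_L}\Big)^p+o(1).
$$
The second relation prevents $\bar R/R_L$ from reaching $1\pm\varepsilon$. The first then gives $|u|<h/A$ if $\varepsilon$ is small. Thus $t^*=\theta T_3$.

As $\varepsilon$ is arbitrary, $\bar R\sim R_L$ uniformly, and $\Lambda\sim\lambda$ in (C.6). By (B.2) and Step 3, $\mathcal N(t_\delta)\sim N$ and $\mathsf n_{t_\delta}/L\to1$ in probability. Moreover, by (C.1), $b/T_1$ converges in law to $B$ under $\nu(\,\cdot\,|\,X_{t_\delta}\ge\ell)$.

**Step 5: The size distribution.** Extend $r$ by linear interpolation and set $\bar n=r^{-1}(\bar R(t_\delta))\sim L$. Among sizes equivalent to $L$, differences in $n$ are equivalent to $L^\gamma$ times differences in $r$. Since $L^\gamma hT_1=pLT_1/T_2$, statement (i) follows from (C.6).

The difference of two typical trajectories solves a linear equation of the same form as in Step 3, with a coefficient equivalent to $\lambda$. Hence
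$$
R_t-R'_t=e^{(1+o(1))\lambda(t-t_2)}\big(h(b'-b)+o(hT_1)\big).
$$
For independent droplets, $(b'-b)/T_1$ has a limit law with no atom at $0$. Taking $t=\theta T_3$, for which $e^{\lambda t}=(T_2/T_1)^\theta$, proves (ii). ∎
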